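# The multi-dimensional Spence–Mirrlees condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** I characterise the preferences for which local incentive constraints imply global ones: the agent's reservation price for any outcome, against any menu, must be single-peaked in her type. The result needs no quasi-linearity, no smoothness, and no linear or order structure on types or outcomes. When types are distinguished by their marginal rates of substitution, the same condition is necessary and sufficient for incentive-compatibility to be equivalent to the envelope formula plus monotonicity. Under quasi-linearity, it is then also necessary and sufficient for the Saks–Yu theorem. I apply these results to multi-good screening and to selling information.

## 1 Introduction

The Spence–Mirrlees condition is what makes one-dimensional screening tractable. It lets the designer replace incentive-compatibility, a constraint on every pair of types, by the envelope formula and monotonicity. Sinander (2022) divides this argument into two steps. His converse envelope theorem identifies the envelope formula with a first-order condition. Single-crossing then turns local optimality into global optimality.

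The first step applies along any path of types, whatever their dimension. The second uses the order on the real line. With multi-dimensional types, it is known to survive when payoffs are linear in the type and the type space is convex. Three results then hold:

- *Local sufficiency:* a locally incentive-compatible mechanism is incentive-compatible.
- *Myerson's lemma:* a mechanism is incentive-compatible iff it is monotone and satisfies the envelope formula.
- *The Saks–Yu theorem:* a monotone allocation with finite range is implementable.

Beyond the linear case there are various sufficient conditions. To my knowledge, there is no characterisation of the preferences for which these results hold on a given continuum of types. This paper supplies one.

My first theorem concerns arbitrary continuous preferences over outcomes and money, on an arbitrary compact metric type space. Fix a menu and a further outcome, and record the most that each type would pay to have that outcome instead of choosing from the menu. Local sufficiency holds *if and only if* this reservation price is always single-peaked in the type.

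My second theorem shows that the three results stand or fall together in smooth models in which types have distinct marginal rates of substitution. (The converse to Saks–Yu assumes quasi-linearity; the other parts allow income effects.) Each is equivalent to the following requirement. Label the types by their marginal rates of substitution at any one bundle. Then the labels must form a convex set, and the types that prefer this bundle to any other given bundle must form a convex subset. With one good and a scalar type, this follows from the usual Spence–Mirrlees condition. When it fails, there is a finite mechanism that is monotone, is locally incentive-compatible and satisfies the envelope formula, but is not incentive-compatible.

The labelling may vary with the bundle, so the condition reaches well beyond linearity. It holds on an open set of preferences. It is not, however, implied by single-crossing in each dimension. All three results hold for the valuation $e^{t_1y_1}+e^{t_2y_2}$, and all three fail for $\log(1+t_1y_1)+\log(1+t_2y_2)$.

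A third theorem shows that the latter failure requires jumps. Given a convexity assumption on outcomes, local sufficiency for *continuous* mechanisms is equivalent to convexity of the set of labels alone.

### 1.1 Related literature

For one-dimensional types without quasi-linearity, see Nöldeke and Samuelson (2018), Sinander (2022) and Tian and Hu (2024). Kos and Messner (2013) and Tian and Hu also extend Rochet's (1987) cyclical monotonicity, a global condition, to income effects. Kazumura, Mishra and Serizawa (2020) use a monotonicity condition close in spirit to mine, on rich type spaces.

The linear theory is due to Myerson (1981), Rochet (1987), Saks and Yu (2005), Carroll (2012) and Archer and Kleinberg (2014), among others. Ashlagi, Braverman, Hassidim and Monderer (2010) show that with lotteries, convexity is essentially necessary for Saks–Yu. For compact connected domains, their theorem is the linear case of mine. Berger, Müller and Naeemi (2017), Carbajal and Müller (2015) and Kushnir and Lokutsievskiy (2021) extend Saks–Yu in other directions. The use of topology to glue local payments together comes from Archer and Kleinberg and from Kushnir and Lokutsievskiy.

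The closest results on local sufficiency are the generalised single-crossing theorem of McAfee and McMillan (1988) and the work of Kartik and Kleiner (2024). The latter show that 'convex choice' characterises, up to ties, local sufficiency on every line segment of types. Both papers rely on straight lines, whereas my condition can hold when no change of coordinates makes choice convex (§4.1). Kumar, Roy, Sen, Yadav and Zeng (2021) characterise local sufficiency for finite graphs of strict rankings, and my argument with lower contour sets is akin to theirs. Dodds (2024) gives sufficient conditions for smooth mechanisms.

In the smooth case, my condition is familiar from optimal transport. It combines '$c$-convexity' of the domain with Loeper's (2009) form of the curvature condition of Ma, Trudinger and Wang (2005). Loeper related curvature to the connectedness of contact sets. Trudinger and Wang (2009) and Loeper and Trudinger (2021, Theorem 3.2) prove what amounts to local sufficiency under these conditions, when types and outcomes have equal dimension. Figalli, Kim and McCann (2011) use a stronger curvature condition to make the monopolist's problem convex. What I add is the general characterisation, the equivalence with Myerson's lemma and Saks–Yu, and the necessity of both parts of the condition for each of the three results.

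## 2 Setting and background

This section describes the model, the local conditions and the linear benchmark.

**Notation.** Neighbourhoods of types are relative to the type space. Local maximisers need not be strict. The empty set counts as connected and as an interval.

### 2.1 Setting

An agent's type $t$ belongs to a compact metric space $T$. Outcomes $y$ belong to a metric space $\mathcal Y$. A *bundle* $x=(y,p)\in\mathcal X:=\mathcal Y\times\mathbf R$ consists of an outcome and a payment, and yields payoff $f(x,t)$. The following is maintained throughout.

**Basic assumptions.** $f$ is continuous, and each $f(y,\cdot,t)$ is strictly decreasing and onto $\mathbf R$.

Preferences are *quasi-linear* iff $f(y,p,t)=v(y,t)-p$.

A *mechanism* is a map $X=(Y,P):T\to\mathcal X$ whose range lies in a compact set. Its value is $V_X(t):=f(X(t),t)$. Type $t$ *envies* type $r$ iff $f(X(r),t)>V_X(t)$. A mechanism is *incentive-compatible (IC)* iff no type envies another. An allocation $Y$ is *implementable* iff $(Y,P)$ is IC for some $P$. A mechanism or allocation is *finite* iff its range is.

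A *menu* is a non-empty compact $M\subseteq\mathcal X$, with value $V_M(t):=\max_{x\in M}f(x,t)$. The *reservation price* $w(y|M,t)$ is defined by
$$f\bigl(y,w(y|M,t),t\bigr)=V_M(t).$$
I write $w(y|x,t)$ when $M=\{x\}$. The inverse of $f(y,\cdot,t)$ is jointly continuous, so $w(y|M,t)$ is continuous in $t$, and $w(y|x,t)$ is continuous in all of its arguments.

The *clientele* of $x=(y,p)$ against $M$ is the set of types that weakly prefer $x$ to everything in $M$:
$$C(x|M):=\{t:w(y|M,t)\ge p\}=\{t:w(y'|x,t)\le p'\text{ for all }(y',p')\in M\}.$$

### 2.2 Local conditions

**Definition 1.** A mechanism is *locally IC* iff every type has a neighbourhood within which no type envies another. It is *pointwise locally IC* iff every type $t$ has a neighbourhood whose members neither envy $t$ nor are envied by $t$.

The first notion follows Archer and Kleinberg (2014). The second, weaker one is Carroll's (2012).

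**Definition 2.** A mechanism is *monotone* iff
$$w\bigl(Y(t)|X(r),t\bigr)\ \ge\ w\bigl(Y(t)|X(r),r\bigr)\tag{M}$$
for all $r,t\in T$. It is *locally monotone* iff every type has a neighbourhood on which this holds. An allocation $Y$ is *monotone* iff $(Y,P)$ is monotone for every constant $P$.

In words: starting from $r$'s bundle, type $t$ would pay at least as much as $r$ for $t$'s outcome. Under quasi-linearity, (M) is the usual 'weak monotonicity',
$$v(Y(t),t)-v(Y(r),t)\ \ge\ v(Y(t),r)-v(Y(r),r).$$

The envelope formula requires type derivatives.

**Smoothness assumptions.** $T\subseteq\mathbf R^n$, and $f$ extends to $\mathcal X\times O$ for an open $O\supseteq T$, with $f_p$, $\nabla_tf$ and $\partial_p\nabla_tf$ continuous and $f_p<0$.

**Definition 3.** A *path* is a $C^1$ map $\gamma:[0,1]\to T$. A mechanism satisfies the *envelope formula* iff for every path $\gamma$, the function $V_X\circ\gamma$ is absolutely continuous and
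$$(V_X\circ\gamma)'(\sigma)=\nabla_tf\bigl(X(\gamma(\sigma)),\gamma(\sigma)\bigr)\cdot\gamma'(\sigma)\quad\text{for a.e. }\sigma.$$

Sinander (2022) interprets this formula as a first-order condition; see Liu (2026) for a measurability proviso. My proofs rely on neither paper.

**Necessity lemma.** If neither of $r,t$ envies the other, then (M) holds. Under the smoothness assumptions, every locally IC mechanism satisfies the envelope formula.

*Proof.* Absence of envy places $P(t)$ between the two sides of (M). The second claim is the argument of Milgrom and Segal (2002). Locally, $V_X\circ\gamma$ is a supremum of equi-Lipschitz functions, so it is Lipschitz. At each $\sigma$ it is touched from below by $f(X(\gamma(\sigma)),\gamma(\cdot))$, so the two derivatives agree at interior points where both exist. ∎

### 2.3 The linear benchmark

If $T$ is convex and $f(y,p,t)=t\cdot y-p$, then the three results listed in the introduction hold. The following example shows what is at stake away from this case.

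**Example 1.** Let $T=[1,2]^2$, $\mathcal Y=(0,\infty)^2$ and
$$f(y,p,t)=\log(1+t_1y_1)+\log(1+t_2y_2)-p.$$
The type space is convex, the goods enter separably, and each good satisfies the strict Spence–Mirrlees condition. Nevertheless, none of the three results holds. ◇

## 3 Main theorems

I first characterise local sufficiency. I then give sufficient conditions for the other two results, and show that they are necessary in smooth models.

### 3.1 Single-peaked reservation prices

**Definition 4.** A function $T\to\mathbf R$ is *single-peaked* iff its local maximisers are all global maximisers and form a connected set. *Reservation prices are single-peaked* iff $w(y|M,\cdot)$ is single-peaked for every outcome $y$ and menu $M$.

In the linear benchmark, reservation prices are concave, and hence single-peaked.

**Connectedness lemma.** If reservation prices are single-peaked, then every clientele is connected.

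*Proof.* Let $W=w(y|M,\cdot)$, and suppose that $\{W\ge p\}$ is the union of disjoint non-empty compact sets $K_0,K_1$. A maximiser of $W$ on $K_i$ maximises $W$ on the open set $T\setminus K_{1-i}$, so is a global maximiser. Thus the connected set of global maximisers lies in $K_0\cup K_1$ and meets both, which is impossible. ∎

**Local-to-global theorem and converse.** Under the basic assumptions alone, the following are equivalent:

1. Reservation prices are single-peaked.
2. Every locally IC mechanism is IC.

The implication (2)⟹(1) is a direct construction, given in appendix A. For (1)⟹(2), there may be no paths along which to add up incentive constraints. The proof instead considers the types at which a given bundle is locally optimal, and picks one that ranks it as highly as possible.

*Proof that (1) implies (2).* Let $X$ be locally IC, and let $M$ be the closure of its range. Call an open set $N\subseteq T$ *good* iff it is non-empty and no type in it envies another. Writing $M_N$ for the closure of $X(N)$, we have $V_X=V_{M_N}$ on any good $N$. In particular, $V_X$ is continuous.

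Fix $x=(y,p)\in M$, and let
$$Z:=\{t: f(x,t)=V_X(t),\text{ and }f(x,\cdot)\le V_X\text{ near }t\}.$$
We show that $C(x|M)\subseteq Z$.

*Step 1: $Z$ is non-empty.* Choose types $r_k$ with $X(r_k)\to x$ and $r_k\to r$, and a good $N\ni r$. Then $x\in M_N$, so $f(x,\cdot)\le V_X$ on $N$. Equality holds at $r$ by continuity.

*Step 2: $Z$ is closed.* Let $t$ lie in the closure of $Z$. Take a good $N\ni t$ and a type $s\in Z\cap N$. Then $s$ is a local maximiser of $w(y|M_N,\cdot)$, with value $p$. By (1) it is a global maximiser, so $f(x,\cdot)\le V_{M_N}=V_X$ on $N$. Equality holds at $t$ by continuity.

*Step 3: a maximal lower contour set.* Let $L(t):=\{x'\in M:f(x',t)\le f(x,t)\}$, which is a menu. Order $\{L(t):t\in Z\}$ by inclusion. Along any chain, the sets $Z\cap C(x|L(t))$ are non-empty, compact and nested. They therefore have a common element $t'$, and $L(t')$ is an upper bound of the chain. By Zorn's lemma, there is a maximal element $L^*=L(t^*)$ with $t^*\in Z$.

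*Step 4: $K:=C(x|L^*)$ lies in $Z$.* The set $Z\cap K$ is closed and contains $t^*$, and $K$ is connected by the connectedness lemma. It is thus enough to show that $Z\cap K$ is open in $K$.

Take $t\in Z\cap K$. Then $L(t)\supseteq L^*$, so $L(t)=L^*$ by maximality. Choose a good $N\ni t$ on which $f(x,\cdot)\le V_X$, and take $s\in N\cap K$. Since $t$ does not envy $s$, we have $f(X(s),t)\le V_X(t)=f(x,t)$, so $X(s)\in L^*$. Since $s\in K$, it follows that $f(x,s)\ge V_X(s)$. Hence $s\in Z$.

As $L^*\subseteq M$, we conclude that $C(x|M)\subseteq K\subseteq Z$.

Now take any type $t$, and apply this conclusion to an $x\in M$ that is optimal for $t$. We obtain $V_X(t)=f(x,t)=V_M(t)$, so $t$ envies no-one. ∎

### 3.2 Myerson's lemma and implementability

**Definition 5.** A path $\gamma$ is *single-crossing at* the bundle $x$ iff for every bundle $x'$, the set
$$\{\sigma:f(x,\gamma(\sigma))\ge f(x',\gamma(\sigma))\}$$
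is an interval. Preferences are *path single-crossing* iff for every bundle $x$, any two types are joined by a path that is single-crossing at $x$.

Equivalently, $\sigma\mapsto w(y'|x,\gamma(\sigma))$ must be quasi-convex for every $y'$. The path may depend on $x$.

**Path lemma.** Under the smoothness assumptions, let $X$ satisfy the envelope formula. Let $\gamma$ be a path from $r$ to $t$ that is single-crossing at $X(r)$. If (M) holds for every pair $(r,\gamma(\sigma))$, then $t$ does not envy $r$.

*Proof.* Let $x=X(r)$ and $g(\sigma):=V_X(\gamma(\sigma))-f(x,\gamma(\sigma))$. Then $g$ is absolutely continuous and $g(0)=0$.

Fix a $\sigma\in(0,1)$ at which the envelope formula holds, and write $s=\gamma(\sigma)$. Let $x':=(Y(s),w(Y(s)|x,s))$, so that $s$ is indifferent between $x$ and $x'$. By (M), type $r$ weakly prefers $x$ to $x'$. By single-crossing, so does every type in $\gamma([0,\sigma])$. Hence
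$$[\nabla_tf(x',s)-\nabla_tf(x,s)]\cdot\gamma'(\sigma)\ge0,$$
and so by the envelope formula,
$$g'(\sigma)\ge[\nabla_tf(X(s),s)-\nabla_tf(x',s)]\cdot\gamma'(\sigma).$$

The bundles $X(s)$ and $x'$ have the same outcome, and their payoffs to $s$ differ by $g(\sigma)$. As $\sigma$ varies, they stay in a compact set $\mathcal Y_0\times[-b,b]$. On this set, $\partial_p\nabla_tf$ is bounded and $f_p$ is bounded away from zero. It follows that $g'\ge-k|g|$ a.e., for some constant $k$. Grönwall's inequality applied to $\max\{-g,0\}$ yields $g\ge0$. ∎

Together with the necessity lemma, this gives:

**Corollary 1.** Under the smoothness assumptions and path single-crossing, a mechanism is IC iff it is monotone and satisfies the envelope formula.

The next result extends Saks–Yu to non-linear preferences with income effects. It requires no smoothness.

**Implementability theorem.** Suppose that reservation prices are single-peaked, and that $T$ is simply connected and locally path-connected. Then every finite monotone allocation is implementable.

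The proof is in appendix B. Monotonicity provides prices that work near each type. Simple connectedness allows them to be glued together, and the local-to-global theorem does the rest.

### 3.3 The equivalence theorem

For a converse, outcomes must be rich enough to tell types apart. The vector of *marginal rates of substitution (MRS)* at a bundle $x$ is
$$q_x(t):=-\nabla_yf(x,t)/f_p(x,t).$$

**Sorting assumptions.** $\mathcal Y$ is open in $\mathbf R^m$, and $T\subseteq\mathbf R^n$ is connected. The payoff is $C^2$ on $\mathcal X\times O$ for an open $O\supseteq T$, with $f_p<0$. Each $q_x$ is injective on $T$, and has an injective derivative at every point of $T$.

These imply the smoothness assumptions. They allow us to label types by their MRS at any given bundle.

**Definition 6.** The *multi-dimensional Spence–Mirrlees condition* holds iff for every bundle $x$:

- (a) the set $q_x(T)$ is convex, and
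- (b) for every outcome $y'$, the reservation price $w(y'|x,t)$ is a quasi-convex function of $q_x(t)$.

When $T$ and $\mathcal Y$ are intervals of $\mathbf R$, the sorting assumptions amount to the classical strict Spence–Mirrlees condition, and (a) and (b) follow. In higher dimensions, each part has content.

**Equivalence theorem.** Under the sorting assumptions, the following are equivalent:

1. The multi-dimensional Spence–Mirrlees condition holds.
2. Preferences are path single-crossing.
3. Every clientele is connected.
4. Every locally IC mechanism is IC.
5. Every monotone mechanism that satisfies the envelope formula is IC.

The equivalence persists if 'locally IC' is replaced in (4) by 'pointwise locally IC', or if 'monotone' is replaced in (5) by 'locally monotone'. These conditions imply, and under quasi-linearity are equivalent to:

6. Every finite monotone allocation is implementable.

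The implications from (1) are proved in appendix C. The converses rest on the following lemma, proved in appendix D.

**Counterexample lemma.** Under the sorting assumptions, suppose that (1) fails. Then some clientele consists of exactly two types. Furthermore, some finite mechanism is monotone and locally IC, but not IC.

The idea is to offer a bundle to only one of the two components of its clientele. This cannot be detected locally. It would ordinarily violate monotonicity, however, since a type in one component may be indifferent to the bundle assigned in the other. I prevent this by splitting each competing bundle into two nearby copies, one favoured by each component.

*Proof that each of (2)–(6) implies (1).* Suppose that (1) fails. By the counterexample lemma, (3) fails. So does (2), since a path that is single-crossing at $x$ and has its ends in $C(x|M)$ stays in $C(x|M)$.

Let $X=(Y,P)$ be the mechanism from the lemma. It satisfies the envelope formula by the necessity lemma. Hence both versions of (4) and both versions of (5) fail.

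Under quasi-linearity, $Y$ is a finite monotone allocation. Suppose that $(Y,\tilde P)$ were IC. Then $\tilde P$ is a function of $Y$, so has finite range. The difference $\tilde P-P=V_{(Y,P)}-V_{(Y,\tilde P)}$ is continuous and has finite range, so it is constant on the connected set $T$. But then $(Y,P)$ is IC, a contradiction. So (6) fails. ∎

**Example 1 (continued).** Let $x=(y,p)$. The labels $z_k=t_k/(1+t_ky_k)$ fill a rectangle, so (a) holds. But
$$w(y'|x,t)=p+\sum_{k=1}^2\log\bigl(1+(y_k'-y_k)z_k\bigr).$$
If $y'$ differs from $y$ in both coordinates, this has a negative definite Hessian in $z$. At any interior point, it therefore has a strict local maximum along the line orthogonal to its gradient. So (b) fails, and with it (4), (5) and (6). ◇

**Remark 1.** The sorting assumptions require $m\ge n$, and cannot simply be dropped. With $T=[-1,1]$, $\mathcal Y=\{0,1\}$ and $f=yt^2-p$, property (5) holds but (4) does not. Without sorting, §3.1 still characterises (4), but for (5) and (6) I have only the sufficient conditions of §3.2.

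### 3.4 Continuous mechanisms

Parts (a) and (b) of the condition play different roles. For continuous mechanisms, it is enough to compare bundles two at a time.

**Definition 7.** Let $T$ be convex. The *pairwise condition* holds iff every type weakly prefers $x'$ to $x$ whenever some type $t$ is indifferent between them and satisfies
$$[\nabla_tf(x,t)-\nabla_tf(x',t)]\cdot(s-t)\le0\quad\text{for all }s\in T.$$

Under the sorting assumptions, say that *outcomes are convex* iff any two bundles between which a type $t$ is indifferent are joined by a $C^1$ curve $(x_\theta)_{\theta\in[0,1]}$ along which $f(x_\theta,t)$ is constant and $\nabla_tf(x_\theta,t)$ is affine in $\theta$.

**Continuous local-to-global theorem.** Let $T$ be convex.

1. Under the smoothness assumptions and the pairwise condition, every continuous locally IC mechanism is IC.
2. Under the sorting assumptions with convex outcomes, every continuous locally IC mechanism is IC if and only if $q_x(T)$ is convex for every $x$.

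The proof, in appendix E, is a mountain-pass argument. It is related to the touching argument of Trudinger and Wang (2009), and it allows bunching.

Part (1) places no restriction on dimensions. For example, let $\mathcal Y$ be an interval and $T$ a box, and let preferences be quasi-linear with $\partial^2v/\partial y\,\partial t_k>0$ for every $k$. For $y\ne y'$, the partial derivatives of $v(y,\cdot)-v(y',\cdot)$ share a strict sign. The inequality in Definition 7 then holds only at the corner that maximises this difference, so the pairwise condition is satisfied.

## 4 Applications

I now work out the condition in three families of models. The proofs are in appendix F.

### 4.1 One taste parameter per good

Let $T$ be a product of $n$ non-degenerate compact intervals, and $\mathcal Y$ a product of $n$ open intervals. Let
$$f(y,p,t)=\sum_{k=1}^nv_k(y_k,t_k)-p,$$
where each $v_k$ is $C^4$ and has cross-partial $c_k:=\partial^2v_k/\partial y_k\partial t_k>0$. The sorting assumptions hold.

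**Proposition 1.** In this model, every continuous locally IC mechanism is IC. Moreover:

1. If every $c_k$ is log-supermodular, then local sufficiency, Myerson's lemma and the Saks–Yu theorem all hold.
2. If each of two goods has $\partial^2\log c_k/\partial y_k\partial t_k<0$ at some interior point, then all three fail.

The underlying sign condition matches the curvature calculation for product costs in Kim and McCann (2012).

**Example 2.** Replace $\log(1+t_ky_k)$ in Example 1 by $e^{t_ky_k}$. The cross-partial $(1+t_ky_k)e^{t_ky_k}$ is log-supermodular, so all three results hold.

Yet no continuous change of coordinates makes all clienteles convex. To see why, consider the arc from $(1,1)$ to $(2,2)$ along which $q_x$ moves linearly. It is a clientele, by (b) and step 1 of appendix D. If all clienteles were convex, it would be a line segment, and so would not depend on $x$. But it is the diagonal of $T$ when $y_1=y_2$, and not otherwise. ◇

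### 4.2 Counting goods and types

The condition can be robust when there are as many goods as dimensions of type. With more goods, it forces an aggregation property.

**Proposition 2.**

1. Let $T$ be the closed unit ball of $\mathbf R^n$, and let $\mathcal Y$ and $O$ be the open balls of radii $1$ and $2$. For small $\varepsilon>0$, the sorting assumptions and the multi-dimensional Spence–Mirrlees condition hold for every quasi-linear valuation within $C^4$-distance $\varepsilon^2$ of $t\cdot y+\varepsilon|t|^2|y|^2$.
2. Suppose that the sorting assumptions and the multi-dimensional Spence–Mirrlees condition hold, and that $T$ has non-empty interior in $\mathbf R^n$. Then near any bundle, there are types $t_0,\dots,t_n$ such that every type's payoff is a function of $f(\cdot,t_0),\dots,f(\cdot,t_n)$.

Thus under the sorting assumptions, Myerson's lemma requires that $m$ goods and money matter locally only through $n+1$ indices common to all types.

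### 4.3 Selling information

As in Sinander (2022, §4.4), let $\mathcal Y$ be the set of distributions of posteriors on a finite state space with mean equal to the prior $\mu_0$. Give it the weak topology. Let $U(\mu,t)$ be type $t$'s value from acting at belief $\mu$, and assume that it is continuous. Preferences are quasi-linear, with
$$v(y,t):=\int U(\mu,t)\,y(\mathrm d\mu)-U(\mu_0,t).$$
The type space is any compact metric space, and distinct types have distinct valuations $v(\cdot,t)$.

**Proposition 3.** Every locally IC mechanism for selling information is IC if and only if $\{v(\cdot,t):t\in T\}$ is convex.

The proof uses only that $\mathcal Y$ is compact and convex and that $v$ is affine in $y$, so it applies equally to lotteries. It thus gives a converse to Carroll's (2012) convexity condition; compare the affine representation in Kartik and Kleiner (2024).

When $T=[0,1]$, convexity means that
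$$v(\cdot,t)=(1-\lambda(t))\,v(\cdot,0)+\lambda(t)\,v(\cdot,1)$$
for some continuous, strictly increasing $\lambda$. Sinander's forecasting example has this form. For any other valuation, local constraints can suffice only within a restricted class of allocations, such as the Blackwell-increasing ones that he studies.

## Appendix to the theory (§3)

### A Proof of the converse local-to-global theorem

**Patching lemma.** Let $R$ be a non-empty subset of $C(x|M)$ that is both open and closed in $C(x|M)$. Assign $x$ to the types in $R$, and assign every other type an optimal element of $M$. This mechanism is locally IC. It is not IC if some type outside $R$ strictly prefers $x$ to every element of $M$.

*Proof.* The sets $T\setminus R$ and $T\setminus(C(x|M)\setminus R)$ are open and cover $T$. On the first, every type receives an optimal element of $M$. On the second, every type receives an optimal element of $M\cup\{x\}$. The last claim is immediate. ∎

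Suppose that $W=w(y|M,\cdot)$ is not single-peaked. There are two cases.

*Case 1: some local maximiser $r$ is not global.* Assign $x=(y,W(r))$ to $r$, and an optimal element of $M$ to every other type. Every type $t$ then earns $V_M(t)$. There is no envy within $T\setminus\{r\}$, nor within a neighbourhood of $r$ on which $W\le W(r)$. But any global maximiser of $W$ envies $r$.

*Case 2: the set of global maximisers is disconnected.* Cover it by disjoint open sets $N_0,N_1$, each of which meets it. For $p$ slightly below $\max W$, the clientele $\{W\ge p\}$ lies in $N_0\cup N_1$. Apply the patching lemma with $x=(y,p)$ and $R=\{W\ge p\}\cap N_0$. ∎

### B Proof of the implementability theorem

Let $Y$ be finite and monotone. Let $A(t)$ be the set of outcomes $a$ such that $t$ lies in the closure of $Y^{-1}(a)$. Then $Y(t)\in A(t)$, and
$$N_t:=\{s:A(s)\subseteq A(t)\}$$
is an open neighbourhood of $t$.

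For $u\in\mathbf R$, let $M(t,u)$ be the menu that offers each $a\in A(t)$ at the price $p_a$ solving $f(a,p_a,t)=u$. Write $V^{t,u}$ for the restriction of its value to $N_t$.

*Step 1: local prices.* Take $s\in N_t$, $b\in A(s)$ and $a\in A(t)$. Approximate $t$ by types with outcome $a$, and $s$ by types with outcome $b$. Monotonicity and continuity give
$$w\bigl(b|(a,p_a),s\bigr)\ge w\bigl(b|(a,p_a),t\bigr)=p_b.$$
Thus every item of $M(t,u)$ whose outcome lies in $A(s)$ is optimal for $s$. In particular, $V^{t,u}(s)=f(Y(s),p_{Y(s)},s)$. Two facts follow for $s\in N_t$:

- (i) The map $u\mapsto V^{t,u}(s)$ is a bijection of $\mathbf R$.
- (ii) If $u'=V^{t,u}(s)$, then $M(s,u')\subseteq M(t,u)$, and so $V^{s,u'}=V^{t,u}$ on $N_s\subseteq N_t$.

*Step 2: gluing.* Consider the graphs of the functions $V^{t,u}$ over open subsets of $N_t$. By (ii), they form a base for a topology on $T\times\mathbf R$. By (i), the graphs of $(V^{t,u})_{u\in\mathbf R}$ partition $N_t\times\mathbf R$. The projection onto $T$ is therefore a covering map.

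Since $T$ is simply connected and locally path-connected, this covering has a continuous section. That is, there is a $V:T\to\mathbf R$ that coincides with $V^{t,V(t)}$ near each $t$.

Define $P$ by $f(Y(s),P(s),s)=V(s)$. For $s$ near $t$, the bundle $(Y(s),P(s))$ belongs to $M(t,V(t))$, and is optimal there for $s$. So $(Y,P)$ is locally IC, and it is finite by compactness of $T$. By the local-to-global theorem, it is IC. ∎

### C Proof that (1) implies (2)–(6) in the equivalence theorem

By the implicit function theorem,
$$\nabla_{y'}w(y'|x,t)=q_{x'}(t),\qquad\text{where }x'=(y',w(y'|x,t)).\tag{D}$$

Given (a), define the *MRS path* at $x$ from $r$ to $t$ by
$$q_x(\gamma(\sigma))=(1-\sigma)q_x(r)+\sigma q_x(t).$$
This continuous equation has exactly one solution in the compact set $T$, so $\gamma(\sigma)$ is jointly continuous in $(x,r,t,\sigma)$. It is $C^1$ in $\sigma$ because the immersion $q_x$ has local $C^1$ left inverses.

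Assume (1). By (b), MRS paths at $x$ are single-crossing at $x$. This gives (2), and hence (3).

**Lemma 1.** Let $\gamma$ be the MRS path at $x$ between two distinct types, and let $h(\sigma):=w(y'|x,\gamma(\sigma))$. There are no $\alpha<\sigma<\beta$ with $h(\sigma)\ge h(\alpha)$ and $h(\sigma)>h(\beta)$.

*Proof.* If there were, quasi-convexity would force $h(\sigma)=h(\alpha)=:p'$. By (D), the gradients of $h(\sigma)$ and $h(\alpha)$ with respect to $y'$ are the MRS of two distinct types at the same bundle $(y',p')$. They therefore differ. A small change in $y'$ then makes $h(\sigma)>h(\alpha)$ while preserving $h(\sigma)>h(\beta)$, contradicting (b). ∎

*Proof of (4), in its pointwise version.* Let $X$ be pointwise locally IC. For $s$ near $t$,
$$f(X(t),s)\le V_X(s)\le V_X(t)+\sup_{x\in X(T)}|f(x,s)-f(x,t)|,$$
so $V_X$ is continuous.

Suppose that $t$ envies $r$. Let $y=Y(r)$, and define a continuous $W:T\to\mathbf R$ by $f(y,W(s),s)=V_X(s)$. Then $r$ is a local maximiser of $W$, and $W(t)>W(r)$.

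Let $\gamma_p$ be the MRS path at $(y,p)$ from $r$ to $t$. The map $p\mapsto\min_\sigma W(\gamma_p(\sigma))$ is continuous and bounded, so it has a fixed point $p$. Write $x=(y,p)$ and $\gamma=\gamma_p$, and let $\sigma^*$ be the last minimiser of $W\circ\gamma$. We have $\sigma^*<1$ since $W(t)>W(r)$, and $\sigma^*>0$ since $r$ is a local maximiser.

Let $(y',p')=X(\gamma(\sigma^*))$. For $\sigma$ near $\sigma^*$,
$$f(x,\gamma(\sigma))\ge V_X(\gamma(\sigma))\ge f(y',p',\gamma(\sigma)).$$
Both inequalities are equalities at $\sigma^*$, and the first is strict for $\sigma>\sigma^*$. So $h=w(y'|x,\gamma(\cdot))$ equals $p'$ at $\sigma^*$, is at most $p'$ just to the left, and is below $p'$ just to the right. This contradicts Lemma 1. ∎

*Proof of (5), in its local version.* Let $X$ be locally monotone and satisfy the envelope formula. Fix a type, and a neighbourhood $N$ of it on which $X$ is monotone. MRS paths are jointly continuous, and $X(T)$ lies in a compact set. So there is a smaller neighbourhood $N'$ such that for $r,t\in N'$, the MRS path at $X(r)$ from $r$ to $t$ stays in $N$. By the path lemma, there is no envy within $N'$. Thus $X$ is locally IC, and it is IC by (4). ∎

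*Proof of (6).* By (4) and the local-to-global theorem, reservation prices are single-peaked. By (a), $T$ is homeomorphic to a compact convex set. The implementability theorem therefore applies. ∎

### D Proof of the counterexample lemma

*Step 1: a two-type clientele.* Suppose that the condition fails at $x=(y,p)$. I claim that there are types $r\ne t$ and an outcome $y^\dagger$ such that every type $s$ with $q_x(s)$ strictly between $q_x(r)$ and $q_x(t)$ satisfies
$$w(y^\dagger|x,s)>\max\{w(y^\dagger|x,r),\,w(y^\dagger|x,t)\}.\tag{D1}$$

If (a) fails, the compact set $q_x(T)$ has a chord that meets it only at its ends. Take $r,t$ at those ends, so that the claim is vacuous. If (a) holds and (b) fails, then some $h=w(y^\dagger|x,\gamma(\cdot))$ along an MRS path has $h(\sigma)>\max\{h(\alpha),h(\beta)\}=:\ell$ for some $\alpha<\sigma<\beta$. Take $r,t$ at the ends of the component of $\{h>\ell\}$ that contains $\sigma$.

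Let $\mathcal Y_0\subseteq\mathcal Y$ be a closed ball around $y$. Let $B$ be the menu that offers each $y'\in\mathcal Y_0\cup\{y^\dagger\}$ at the price $\max\{w(y'|x,r),w(y'|x,t)\}$. Clearly $r,t\in C(x|B)$.

Conversely, let $s\in C(x|B)$. Every type has $w(y|x,\cdot)=p$. Taking $y'=y+\varepsilon e$, letting $\varepsilon\downarrow0$ and using (D) gives
$$e\cdot q_x(s)\le\max\{e\cdot q_x(r),\,e\cdot q_x(t)\}\quad\text{for every }e\in\mathbf R^m.$$
So $q_x(s)$ lies on the segment from $q_x(r)$ to $q_x(t)$. By (D1), it is an endpoint. Hence $C(x|B)=\{r,t\}$.

*Step 2: splitting.* By sorting and compactness, there is a $c>0$ with $|q_{x'}(r)-q_{x'}(t)|>2c$ for all $x'\in B$. Choose open neighbourhoods $N_0\ni r$ and $N_1\ni t$ with disjoint closures. Take them so small that for all $x'\in B$, the map $q_{x'}$ stays within $c$ of $q_{x'}(r)$ on $\overline N_0$, and within $c$ of $q_{x'}(t)$ on $\overline N_1$.

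For $x'\in B$, let $e$ be the unit vector along $q_{x'}(r)-q_{x'}(t)$, and set
$$\pi:=\tfrac12\,e\cdot\bigl(q_{x'}(r)+q_{x'}(t)\bigr),\qquad d(x'):=(e,\pi).$$
The derivative of $f(\cdot,s)$ at $x'$ in the direction $d(x')$ is $-f_p(x',s)\,[e\cdot q_{x'}(s)-\pi]$. This is positive for $s\in\overline N_0$ and negative for $s\in\overline N_1$.

The set $F:=T\setminus(N_0\cup N_1)$ is compact, and is non-empty as $T$ is connected. Each type in $F$ strictly prefers some element of $B$ to $x$. By compactness, a finite $B_0\subseteq B$ suffices for this. Thus $w(y|B_0,\cdot)$ is below $p$ on $F$, and at least $p$ at $r$ and $t$. Define
$$M:=\{x'\pm\delta d(x'):x'\in B_0\},\qquad W:=w(y|M,\cdot).$$

For small $\delta>0$, two properties hold:

- (i) $\max_FW<\min\{W(r),W(t)\}$.
- (ii) No element of $M$ is optimal in $M$ both for a type in $\overline N_0$ and for a type in $\overline N_1$.

Property (i) holds because $W\to w(y|B_0,\cdot)$ uniformly as $\delta\downarrow0$. Property (ii) holds because types in $\overline N_0$ strictly prefer each '$+$' copy to the corresponding '$-$' copy, while types in $\overline N_1$ have the opposite strict preference. Fix such a $\delta$.

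*Step 3: the mechanism.* Let $p_i$ be the maximum of $W$ on $\overline N_i$. By (i), it exceeds $\max_FW$ and is attained in $N_i$. Properties (i) and (ii) are symmetric, so we may assume that $p_1\le p_0$.

For $0<\eta<p_1-\max_FW$, let $x_\eta:=(y,p_1-\eta)$. Its clientele against $M$ lies in $N_0\cup N_1$. So $R_\eta:=C(x_\eta|M)\cap N_0$ is non-empty, and is open and closed in that clientele. Let $X_\eta$ be the finite mechanism given by the patching lemma. It is locally IC. It is not IC, because the maximiser of $W$ in $N_1$ strictly prefers $x_\eta$ to every element of $M$.

*Step 4: monotonicity.* Suppose that $X_{\eta_k}$ fails to be monotone along a sequence $\eta_k\downarrow0$. By the necessity lemma, in each violating pair one type envies the other. Such a pair must consist of a type $a_k\in R_{\eta_k}$ and a type $b_k\in N_1$ with $W(b_k)>p_1-\eta_k$.

Pass to a subsequence along which $a_k\to a\in\overline N_0$ and $b_k\to b\in\overline N_1$, and along which $b_k$ receives a fixed $x'=(y',p')\in M$. Then $x'$ is optimal in $M$ for $b$, and $W(b)=p_1\le W(a)$.

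So $b$ is indifferent between $x_0:=(y,p_1)$ and $x'$. Type $a$ weakly prefers $x_0$ to her best element of $M$, which by (ii) is strictly better than $x'$. Therefore
$$w(y'|x_0,b)=p'>w(y'|x_0,a)\qquad\text{and}\qquad w(y|x',a)>p_1=w(y|x',b).$$
By continuity, for large $k$,
$$w(y'|x_{\eta_k},b_k)>w(y'|x_{\eta_k},a_k)\qquad\text{and}\qquad w(y|x',a_k)>w(y|x',b_k).$$
These are (M) for the pair $a_k,b_k$ in its two orders, a contradiction. Hence $X_\eta$ is monotone for small $\eta$. ∎

### E Proof of the continuous local-to-global theorem

*Part (1).* Let $X$ be continuous and locally IC, and suppose that some type envies $r$. Let $y=Y(r)$, define $W$ by $f(y,W(s),s)=V_X(s)$, and write $x_s:=(y,W(s))$. Then $r$ is a local maximiser of $W$, and a global maximiser $t$ has $W(t)>W(r)$.

By the envelope formula along line segments and the continuity of $X$,
$$W(s')-W(s)=G(s)\cdot(s'-s)+o(|s'-s|)$$
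uniformly on $T$, where
$$G(s):=\frac{\nabla_tf(x_s,s)-\nabla_tf(X(s),s)}{-f_p(x_s,s)}.$$
Let $\xi(s):=\Pi(s+G(s))-s$, where $\Pi$ is the nearest-point projection onto $T$. Then $\xi$ is continuous, and $G\cdot\xi\ge|\xi|^2$. Call $s$ *stationary* iff $\xi(s)=0$, or equivalently iff $G(s)\cdot(s'-s)\le0$ for all $s'\in T$.

Local maximisers of $W$ are stationary. Conversely, let $s$ be stationary. The pairwise condition and local IC give $f(x_s,\cdot)\le f(X(s),\cdot)\le V_X$ near $s$. So $s$ is a local maximiser of $W$.

Let $c$ be the largest number such that $r$ and $t$ lie in the same component $K$ of $\{W\ge c\}$. It exists because a nested intersection of compact connected sets is connected. Note that $c\le W(r)<W(t)$.

A type at level $c$ lies in the closure of $\{W>c\}$ iff it is not stationary. So $\{W\ge c\}$ is the disjoint union of two closed sets: that closure, and the stationary types at level $c$. Since $K$ is connected and contains $t$, it contains no stationary type at level $c$. Hence $W-c+|\xi|^2\ge\kappa$ on $K$, for some $\kappa>0$.

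For $\varepsilon\in(0,1)$, the continuous map $s\mapsto s+\varepsilon\xi(s)$ sends $T$ into itself and fixes $r$ and $t$. Uniformly on $K$,
$$W(s+\varepsilon\xi(s))-c\ \ge\ W(s)-c+\varepsilon|\xi(s)|^2-o(\varepsilon)\ \ge\ \varepsilon\kappa-o(\varepsilon).$$
For small $\varepsilon$, the image of $K$ thus connects $r$ to $t$ at a level above $c$, a contradiction. ∎

*Part (2), 'if'.* We verify the pairwise condition. Let $x,x',t$ be as in Definition 7. Let $x_\theta=(y_\theta,p_\theta)$ be the curve from $x'$ to $x$ provided by convexity of outcomes. Since $f(x_\theta,t)$ is constant, $\dot p_\theta=\dot y_\theta\cdot q_{x_\theta}(t)$. Hence
$$\frac{\mathrm d}{\mathrm d\theta}f(x_\theta,s)=-f_p(x_\theta,s)\;\dot y_\theta\cdot[q_{x_\theta}(s)-q_{x_\theta}(t)].\tag{E}$$
The gradient of the left-hand side in $s$, at $s=t$, is $\nabla_tf(x,t)-\nabla_tf(x',t)$.

Fix $s\in T$, and let $\gamma$ be the MRS path at $x_\theta$ from $t$ to $s$, which exists by convexity of $q_{x_\theta}(T)$. Differentiating (E) along $\gamma$ at $0$ yields
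$$[\nabla_tf(x,t)-\nabla_tf(x',t)]\cdot\gamma'(0)=-f_p(x_\theta,t)\;\dot y_\theta\cdot[q_{x_\theta}(s)-q_{x_\theta}(t)].$$
The left-hand side is non-positive because $\gamma$ stays in $T$. So (E) is non-positive for every $\theta$, and $f(x,s)\le f(x',s)$. ∎

*Part (2), 'only if'.* Suppose that $q_x(T)$ is not convex, where $x=(y,p)$. Choose $r\neq t$ such that the segment from $z_0:=q_x(r)$ to $z_1:=q_x(t)$ meets $q_x(T)$ only at its ends. Let $\phi:\mathbf R^m\to\mathbf R$ be the distance to this segment, which is convex and 1-Lipschitz.

Take disjoint open sets $N_0\ni r$ and $N_1\ni t$. Choose $\eta>0$ so small that $N_0$, $N_1$ and $N:=\{s:\phi(q_x(s))>2\eta\}$ cover $T$.

Mollify $\max\{\phi,\eta\}$ and $\phi$ with a kernel of radius less than $\eta/2$, and add $\kappa|z|^2$ to each. This gives smooth, strongly convex functions $\psi_0$ and $\psi_1$ that agree on $\{\phi>3\eta/2\}$. Before the quadratic is added, the first equals $\eta$ near $z_0$, and the second is at most $\eta/2$ at $z_1$. So for small $\kappa>0$,
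$$\psi_0(z_0)+\nabla\psi_0(z_0)\cdot(z_1-z_0)>\psi_1(z_1).\tag{E1}$$

The convex conjugates $\psi_0^*,\psi_1^*$ are smooth, with positive definite Hessians. They agree on the open set $E:=\nabla\psi_0(\{\phi>3\eta/2\})$. Let $D$ be a closed ball whose interior contains $\nabla\psi_i(q_x(T))$ for $i=0,1$. Define menus
$$M_i:=\{(y+\varepsilon e,\;p+\varepsilon\psi_i^*(e)):e\in D\}.$$

As $\varepsilon\downarrow0$, type $s$'s normalised payoff satisfies
$$\frac{f(y+\varepsilon e,\,p+\varepsilon\psi_i^*(e),\,s)-f(x,s)}{-\varepsilon f_p(x,s)}\ \longrightarrow\ e\cdot q_x(s)-\psi_i^*(e).$$
The convergence is uniform on $D\times T$, together with two derivatives in $e$. For small $\varepsilon$, the payoff is therefore strictly concave in $e$. Its maximiser $e_i(s)$ is continuous in $s$, and converges uniformly to $\nabla\psi_i(q_x(s))$.

For small $\varepsilon$ and all $s\in N$, the point $e_0(s)$ lies in $E\cap\operatorname{int}D$, where the two objectives coincide. It is then a critical point of both. So types in $N$ choose the same bundle from $M_0$ and from $M_1$.

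Let types in $N_i\cup N$ choose from $M_i$. This defines a continuous, locally IC mechanism. Type $t$'s normalised payoffs from $r$'s bundle and from her own converge to the two sides of (E1). So $t$ envies $r$ when $\varepsilon$ is small. ∎

## Appendix to the applications (§4)

### F Proofs of Propositions 1–3

*Proof of Proposition 1.* The labels $z_k=\partial v_k(y_k,t_k)/\partial y_k$ fill a box, so (a) holds. Each $\partial v_k/\partial t_k$ has a positive derivative in $y_k$. We can therefore move $\nabla_tf$ linearly by moving each $y_k$, adjusting the payment to preserve indifference. So outcomes are convex, and the first claim follows from the continuous local-to-global theorem.

In terms of the labels, $w(y'|x,t)=p+\sum_kH_k(z_k)$, where
$$H_k'(z_k)=\int_{y_k}^{y_k'}\frac{c_k(u,t_k)}{c_k(y_k,t_k)}\,\mathrm du.$$
If $c_k$ is log-supermodular, then this is increasing in $t_k$, whether $y_k'$ lies above or below $y_k$. Each $H_k$ is then convex, so (b) holds.

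In case (2), take $(y_k,t_k)$ to be the given points for the two goods, and take $y_k'\ne y_k$ close to $y_k$. Then $H_k''(z_k)<0$ for both goods, so (b) fails as in Example 1. The equivalence theorem completes the proof. ∎

*Proof of Proposition 2.* For (1), each $q_x=\nabla_yv(y,\cdot)$ is within $O(\varepsilon)$ of the identity in $C^2$. It therefore embeds $T$. The image is convex, since its boundary retains positive curvature (for $n=1$, it is an interval). Differentiating the equation of an MRS path twice gives $|\gamma''|=O(\varepsilon)|\gamma'|^2$.

Fix $\sigma$, and let
$$\Lambda(y'):=\frac{\mathrm d^2}{\mathrm d\sigma^2}\bigl[v(y',\gamma(\sigma))-v(y,\gamma(\sigma))\bigr].$$
We have $\Lambda(y)=0$. We also have $\nabla\Lambda(y)=0$, because $q_x\circ\gamma$ is affine. The Hessian of $\Lambda$ is $|\gamma'|^2\,[4\varepsilon I+O(\varepsilon^2)]$, which is positive semi-definite for small $\varepsilon$. So $\Lambda\ge0$ on the convex set $\mathcal Y$, which gives (b).

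For (2), each $q_x(T)$ is convex and homeomorphic to $T$, so has dimension $n$. Given $x$, choose types $t_0,\dots,t_n$ whose MRS at $x$ are affinely independent. They remain so at nearby bundles $x'$, where their affine hull must therefore contain $q_{x'}(T)$.

The gradient of $f(\cdot,t)$ at $x'$ is a positive multiple of $(q_{x'}(t),-1)$. Hence $(f(\cdot,t_i))_{i=0}^n$ is a submersion near $x$, and the gradient of every $f(\cdot,t)$ lies in the span of its components' gradients. So every $f(\cdot,t)$ is constant on its local fibres. ∎

*Proof of Proposition 3.* The map $t\mapsto v(\cdot,t)$ is a homeomorphism onto its image, in the supremum norm. Reservation prices are concave functions of $v(\cdot,t)$. If the image is convex, they are thus single-peaked, and the local-to-global theorem applies.

Conversely, assume local sufficiency. Then every clientele is connected, by the local-to-global theorem and the connectedness lemma. Let $(y_k)_{k\ge1}$ be dense in $\mathcal Y$, and define
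$$y^*:=\sum_{k\ge1}2^{-k}y_k,\qquad u_s:=v(\cdot,s)-v(y^*,s).$$
Fix types $r,t$. Let $B$ offer each $y\in\mathcal Y$ at the price $\max\{u_r(y),u_t(y)\}$. The clientele of $(y^*,0)$ against $B$ is
$$K=\{s:u_s\le\max\{u_r,u_t\}\text{ on }\mathcal Y\},$$
which contains $r$ and $t$.

Take $s\in K$. The convex set $\{(u_s(y)-u_r(y),\,u_s(y)-u_t(y)):y\in\mathcal Y\}$ misses the open positive quadrant. By separation, there is a $\lambda\in[0,1]$ with $\lambda u_r+(1-\lambda)u_t-u_s\ge0$ on $\mathcal Y$. This continuous affine function vanishes at $y^*$. It therefore vanishes at every $y_k$, and hence everywhere.

All valuations vanish at the uninformative outcome, so
$$v(\cdot,s)=\lambda v(\cdot,r)+(1-\lambda)v(\cdot,t).$$
Thus the valuations of the types in $K$ form a connected subset of the segment from $v(\cdot,r)$ to $v(\cdot,t)$ that contains both ends. They must fill the segment. ∎
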